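# Can repulsion smooth a point mass in a fully parabolic chemotaxis system in dimensions three and higher?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully parabolic attraction-repulsion system

$$u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\xi\nabla\cdot(u\nabla w),\qquad v_t=\Delta v+\alpha u-\beta v,\qquad w_t=\Delta w+\gamma u-\delta w$$

in a ball of $\mathbb R^n$, $n\ge3$, with Neumann conditions and $\xi\gamma>\chi\alpha$. In these dimensions a Dirac mass is supercritical for the scaling of the system, however small it is. We prove that it is nevertheless smoothed instantly. If $\chi=0$ or $\beta=\delta$, then in every dimension each radial Radon measure with an atom at the origin is the initial trace of a local classical solution. For $n=3$ we obtain a global classical solution for every radial Radon measure and all decay rates. No smallness is assumed. The proofs rest on maximum principles for linear combinations of the signal and the accumulated cell mass.

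**Keywords:** attraction-repulsion; chemorepulsion; Dirac initial data; supercritical smoothing; comparison principle

**MSC 2020:** 35Q92 (primary); 35B65; 35B51; 35K55; 92C17

## 1 Introduction

A point mass is the most concentrated state that a cell population can have. It is natural to expect that cells which repel each other leave such a state at once. If the repellent needs time to build up and to diffuse, however, cells that were pushed outward may be pushed back by what other cells have deposited. We examine this question for

$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\xi\nabla\cdot(u\nabla w)&\text{in }\Omega\times(0,T),\\
v_t=\Delta v+\alpha u-\beta v&\text{in }\Omega\times(0,T),\\
w_t=\Delta w+\gamma u-\delta w&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0&\text{on }\partial\Omega\times(0,T).
\end{cases}\tag{1.1}
$$

Here $u$ is the cell density, $v$ an attractant and $w$ a repellent. The choice $\chi=0$ gives the classical chemorepulsion system.

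**Prior work.** For smooth data, the chemorepulsion system has global classical solutions if $n=2$ and global weak solutions if $n\in\{3,4\}$ [3]. Global regularity for $n\ge3$ is a long-standing problem; see [2] for a conditional result. Tao and Wang [14] identified the sign of $\xi\gamma-\chi\alpha$ as the decisive quantity in (1.1). If it is negative, radial solutions in a three-dimensional ball can blow up [10].

Heihoff [5] asked whether dominant repulsion smooths measure-valued data. He proved this for (1.1) when $n=2$. For the parabolic-elliptic variant he treated measures when $n=2$ and data in $L^\kappa(\Omega)$, $\kappa>1$, when $n=3$, extending [4]. Related smoothing results concern the one-dimensional Keller–Segel system [16] and signal consumption [6].

For (1.1) with $n\ge3$ the difficulty is one of scaling. The principal part is invariant under $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$, which multiplies a Dirac mass by $\lambda^{2-n}$. Every atom therefore looks arbitrarily large on small scales. It belongs to none of the critical spaces in which solutions are constructed by fixed point arguments (cf. [1]). The energy functional used in [3, 5] is supercritical as well.

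**Main result.** We show that smoothing still takes place.

**Theorem 1.1.** *Let $\Omega=B_R(0)\subset\mathbb R^n$, $n\ge3$. Let $\chi\ge0$ and $\xi,\alpha,\beta,\gamma,\delta>0$ satisfy $\xi\gamma-\chi\alpha>0$. Let $u_0\neq0$ be a radially symmetric positive Radon measure on $\overline\Omega$, and let $v_0,w_0\in L^\infty(\Omega)$ be radially symmetric and nonnegative. Assume*

$$u_0(\{0\})>0\quad\text{and}\quad\chi(\beta-\delta)=0,\tag{S1}$$

*or*

$$n=3.\tag{S2}$$

*Then there are $T>0$, with $T=\infty$ in case (S2), and nonnegative radial functions $u,v,w\in C^{2,1}(\overline\Omega\times(0,T))$ that solve (1.1) classically and satisfy, as $t\searrow0$,*

$$\int_\Omega u(\cdot,t)\varphi\to\int_{\overline\Omega}\varphi\,du_0\quad\text{for all }\varphi\in C^0(\overline\Omega),\tag{1.2}$$

$$v(\cdot,t)\to v_0\quad\text{and}\quad w(\cdot,t)\to w_0\quad\text{in }L^1(\Omega).\tag{1.3}$$

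*If $v_0,w_0\in W^{1,p}(\Omega)$ for some $p\in(1,\frac n{n-1})$, then (1.3) also holds in $W^{1,p}(\Omega)$.*

Scenario (S1) is our principal result. It covers a Dirac mass of any size in every dimension, on top of an arbitrary radial measure that may charge spheres. The proof uses the atom: it is what keeps the remaining cells away from the origin. In (S2), the blow-up result of [10] shows that global existence fails if the sign of $\xi\gamma-\chi\alpha$ is reversed.

Radial symmetry is essential to our method. We do not settle the nonradial regularity problem, global existence for $n\ge4$, or uniqueness.

**Approach.** Following [14], we reduce (1.1) to a system for $u$ and a net repellent $z$. We then use the accumulated mass $M$ of Jäger and Luckhaus [7]. Neither $M$ nor $z$ solves a closed equation. The key observation is that $z+M/b$ satisfies a closed differential inequality for every $b\ne0$ (Lemma 3.1). At a point of contact with a barrier, $z_r$ is a decreasing affine function of $u/b$, so the taxis term becomes a concave quadratic in $u$.

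In (S1) we exploit this as follows. While the atom spreads, it deposits a hill of repellent of height comparable to $|x|^{-(n-2)/2}$. This hill is almost monotone. Mass that tries to return loses a fixed amount on each scale that it climbs, so almost none reaches $|x|=\sqrt t$. There diffusion makes the hill strictly decreasing, and an explicit barrier then bounds the density in $\{|x|\le\sqrt t\}$. In (S2) no hill is available, and we use two nonlinear barriers in scale-invariant variables instead.

Sections 3 and 4 contain these estimates. Section 5 constructs the solution by the compactness scheme of [5], and Section 6 identifies its initial trace.

## 2 Regularized data and approximate solutions

Put $\zeta=\xi\gamma-\chi\alpha$. Replacing $(u,\alpha,\gamma)$ by $(\zeta u,\alpha/\zeta,\gamma/\zeta)$, we may assume $\zeta=1$. We write $r=|x|$ and

$$a=\frac{n-2}2,\qquad y(r)=\frac{r^{2-n}}{n-2},\qquad\bar\varphi(r)=\frac n{r^n}\int_0^r\varphi(s)s^{n-1}ds.$$

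Thus $\Delta y=0$, $y'=-r^{1-n}$, $\Delta r^{-a}<0$ and $n-a=a+2$. We set

$$M(r,t)=\int_0^ru(s,t)s^{n-1}ds,\qquad M_0(r)=\frac{u_0(\overline{B_r})}{|\mathbb S^{n-1}|},\qquad\mu=M_0(R),\qquad\mu_0=\frac{u_0(\{0\})}{|\mathbb S^{n-1}|}.$$

Constants $c,C>0$ may change from line to line. They may depend on $n$, $R$, the parameters, $\mu$, $\|v_0\|_\infty$, $\|w_0\|_\infty$ and, in (S1), on $\mu_0$. They never depend on $\varepsilon$.

Let $e^{\tau\Delta}$ be the Neumann heat semigroup. By [15, Lemma 1.3], for $\tau\in(0,1]$ and $1\le q\le p\le\infty$,

$$
\begin{aligned}
\|e^{\tau\Delta}\varphi\|_p+\tau^{\frac12}\|\nabla e^{\tau\Delta}\varphi\|_p&\le C\tau^{-\frac n2(\frac1q-\frac1p)}\|\varphi\|_q,\\
\|e^{\tau\Delta}\nabla\cdot X\|_p&\le C\tau^{-\frac12-\frac n2(\frac1q-\frac1p)}\|X\|_q\qquad(q>1,\ X\cdot\nu=0).
\end{aligned}\tag{2.1}
$$

For small $\varepsilon>0$ choose smooth nonnegative radial functions $u_{0\varepsilon},v_{0\varepsilon},\tilde w_{0\varepsilon}$. We require that $u_{0\varepsilon}$ has the same mass as $u_0$ and converges to $u_0$ vaguely. We also require that $v_{0\varepsilon}\to v_0$ and $\tilde w_{0\varepsilon}\to w_0$ in $L^1(\Omega)$, without increase of the $L^\infty$ norms.

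In (S2) we put $t_\varepsilon=0$ and $h_\varepsilon=0$. In (S1) we put $t_\varepsilon=\varepsilon$ and $\ell=\varepsilon^{1/(a+2)}\gg\sqrt\varepsilon$, and arrange the following.

- $u_{0\varepsilon}=0$ in $B_\ell$ and $\int_0^{2\ell}u_{0\varepsilon}s^{n-1}ds\ge\mu_0$.
- $v_{0\varepsilon}$ and $\tilde w_{0\varepsilon}$ are constant in $B_\ell$.
- $h_\varepsilon$ is smooth, radial and nonincreasing, with $0\le h_\varepsilon\le r^{-a}$. It equals $(r^2+\varepsilon)^{-a/2}$ for $r\le\ell$ and vanishes for $r\ge2\ell$.

Note that $h_\varepsilon\to0$ in $L^1(\Omega)$. We solve (1.1) with data $(u_{0\varepsilon},v_{0\varepsilon},\tilde w_{0\varepsilon}+h_\varepsilon/\xi)$ at time $t_\varepsilon$.

By [14, Lemma 3.1], nonnegative data in $W^{1,\infty}(\Omega)$ generate a unique classical solution on a maximal interval $[t_\varepsilon,T_{\max,\varepsilon})$. If $T_{\max,\varepsilon}<\infty$, then $\|u\|_\infty$ is unbounded there. The solution is radial, $M(R,t)=\mu$, and $u>0$ for $t>t_\varepsilon$. Until Section 5 we omit the index $\varepsilon$ on it. Define

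$$z=\xi w-\chi v+\chi\|v_0\|_\infty+1,\qquad f=\chi\beta v-\xi\delta w.$$

Then

$$z_t=\Delta z+u+f,\qquad M_t=M_{rr}-\frac{n-1}rM_r+z_rM_r.\tag{2.2}$$

In (S1), $f+\delta z$ is constant. Let $W$ solve the Neumann problem $W_t=\Delta W+u$, $W(\cdot,t_\varepsilon)=h_\varepsilon$.

**Lemma 2.1.** *There is $T_0\in(0,1]$, depending only on the parameters in (1.1), such that for $t_\varepsilon\le t<T_\varepsilon:=\min\{T_0,T_{\max,\varepsilon}\}$,*

$$z\ge1+\tfrac12W,\qquad|f|\le Cz,\qquad z(R,t)\le C.$$

*Proof.* Let $\tau=t-t_\varepsilon$ and $\omega=W-e^{\tau\Delta}h_\varepsilon$. By comparison, $0\le v\le\|v_0\|_\infty+\alpha\omega$ and

$$e^{-\delta\tau}\big(e^{\tau\Delta}h_\varepsilon+\xi\gamma\omega\big)\le\xi w\le\xi\|w_0\|_\infty+e^{\tau\Delta}h_\varepsilon+\xi\gamma\omega.$$

Choose $T_0$ with $e^{-\delta T_0}\xi\gamma-\chi\alpha\ge\frac12$, which also gives $e^{-\delta T_0}\ge\frac12$. Then $z\ge1+\frac12W$ and $z+|f|\le C(1+W)$.

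The function $e^{\tau\Delta}h_\varepsilon$ is radially nonincreasing, so at $r=R$ it does not exceed its mean. By (2.1), $\omega$ is bounded in $W^{1,1}(\Omega)$. Since $\omega$ is radial, the trace theorem bounds $\omega(R,t)$. ∎

All estimates in Sections 3 and 4 refer to times in $[t_\varepsilon,T_\varepsilon)$.

## 3 Comparison estimates up to the initial time

Everything in this section follows from one identity.

**Lemma 3.1.** *Let $b\ne0$, $\Phi_b=z+M/b$ and $p=ur^{n-1}/b$. For $r>0$,*

$$\partial_t\Phi_b-\Delta\Phi_b=f+p\Big(\partial_r\Phi_b+br^{1-n}-\frac{2(n-1)}r-p\Big).\tag{3.1}$$

*In particular, if $b>0$, then $\partial_t\Phi_b-\Delta\Phi_b\le f$ wherever $\partial_r\Phi_b\le by'$.*

*Proof.* By (2.2), $M_t-\Delta M=ur^{n-1}\big(z_r-\frac{2(n-1)}r\big)$. Divide by $b$, add the equation for $z$, and use $z_r=\partial_r\Phi_b-p$ and $u=p\,br^{1-n}$. ∎

Consequently, for $b>0$ the function $\Phi_b$ cannot cross a barrier $B$ at an interior point if

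$$B_r\le by'\quad\text{and}\quad B_t-\Delta B>f.\tag{3.2}$$

**Lemma 3.2.** *We have $z+|f|\le Cr^{-a}$.*

*Proof.* For $b>0$ let $B=e^{\Lambda t}\big(A+\frac{\mu+1}b+nby\big)$. Initially $z\le C+r^{-a}\le C+\frac1{2b}+aby$, and $z(R,t)\le C$. So for large $A$, independent of $b$, we have $\Phi_b<B$ at $t=t_\varepsilon$ and at $r=R$. Also $B\to\infty$ as $r\to0$.

At a first contact point, $f\le Cz\le CB$. Hence (3.2) holds there if $\Lambda>C$, and no contact occurs. Thus $z\le C(1+b^{-1}+br^{-2a})$ for all $b>0$. Choose $b=r^a$. ∎

The next lemma limits how fast mass can move in either direction.

**Lemma 3.3.** *If $0<d\le\rho/2$ and $\rho+d\le R$, then*

$$M(\rho-d,t_\varepsilon)-C\sqrt{\frac{t-t_\varepsilon}{\rho^ad^2}}\le M(\rho,t)\le M(\rho+d,t_\varepsilon)+C\sqrt{\frac{t-t_\varepsilon}{\rho^ad^2}}.$$

*Proof.* Let $\kappa\in(0,1]$ and $b=\pm\kappa\rho^a$, so that $|b|\Phi_b=|b|z\pm M$. On the annulus $|r-\rho|\le d$, Lemma 3.2 gives $|b|z\le C_1\kappa$. Hence

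$$B=\pm M(\rho\pm d,t_\varepsilon)+C_1\kappa+\mu\frac{(r-\rho)^2}{d^2}+\Lambda(t-t_\varepsilon)$$

dominates $|b|\Phi_b$ on the parabolic boundary. At a positive maximum of $|b|\Phi_b-B$, we use (3.1) and $p(X-p)\le X^2/4$ to get

$$\Lambda\le\Delta B+|bf|+\frac{|b|}4\Big(\frac{B_r}{|b|}+br^{1-n}-\frac{2(n-1)}r\Big)^2\le\frac{C_2}{\kappa\rho^ad^2}.$$

Taking $\Lambda=2C_2/(\kappa\rho^ad^2)$ excludes such a maximum. Evaluate at $r=\rho$ and choose $\kappa^2=(t-t_\varepsilon)/(\rho^ad^2)$. If this number exceeds $1$, the claim follows from $0\le M\le\mu$. ∎

We next show that the signal can increase outward only where there is mass. The proof doubles the space variable, as in Kruzhkov's method.

**Lemma 3.4.** *For $0<r_1<r_2\le R$,*

$$z(r_2,t)-z(r_1,t)\le C\big(\sqrt{M(r_2,t)}+t\big)r_1^{-a}+2(n-1)\log\frac{r_2}{r_1}+C.$$

*Proof.* For $b>0$ let $g=z+by-2(n-1)\log r$ and

$$\Psi(r_1,r_2,t)=\Big(g-\frac Mb\Big)(r_2,t)-g(r_1,t)-C_1tr_1^{-a}-C_2.$$

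We have $\Psi\le z(r_2,t)-z(r_1,t)-b(y(r_1)-y(r_2))-C_2$. For large $C_2$, independent of $b$, this is negative if $t=t_\varepsilon$, if $r_1=r_2$, or if $r_2=R$. It is also negative for $r_1$ close to $0$, because $z$ is continuous.

Suppose that $\Psi$ has a positive maximum, necessarily at an interior point. At $r_2$ we then have $\partial_r\Phi_{-b}=br^{1-n}+\frac{2(n-1)}r$. So (3.1) yields

$$\partial_t\Big(g-\frac Mb\Big)(r_2,t)\le f(r_2,t)+\frac{2(n-1)(n-2)}{r_2^2}.$$

At $r_1$ the function $g+C_1tr^{-a}$ has a spatial minimum. Since $u\ge0$ and $\Delta r^{-a}<0$,

$$\partial_t\big(g+C_1tr^{-a}\big)(r_1,t)\ge f(r_1,t)+\frac{2(n-1)(n-2)}{r_1^2}+C_1r_1^{-a}.$$

By Lemma 3.2, $\Psi_t<0$ at this point if $C_1$ is large, a contradiction. Thus $\Psi\le0$, and it remains to minimize $M(r_2,t)/b+by(r_1)$ over $b$. ∎

The last lemma of this section shows that an atom builds a hill of the height permitted by Lemma 3.2.

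**Lemma 3.5.** *Assume (S1).*

*(i) If $\sqrt t\le\rho\le R/2$, then $\int_\varepsilon^tM(\rho,s)\,ds\le C\rho^{a+2}$.*

*(ii) There are $\Lambda_0>1$ and $c_1>0$ such that $\max_{[r,2\Lambda_0r]}z(\cdot,t)\ge c_1r^{-a}$ whenever $r\ge\sqrt t$ and $\Lambda_0r\le\min\{t^{1/(a+2)},R/2\}$.*

*Proof.* Comparison with the Dirichlet problem in $B_{2\rho}$ gives $e^{\tau\Delta}\mathbf 1_{B_{2\rho}}\ge c$ in $B_\rho$ for $\tau\le\rho^2$. Duhamel's formula for $W$, self-adjointness and $W\le2z$ therefore yield

$$\int_0^\rho h_\varepsilon s^{n-1}ds+\int_\varepsilon^tM(\rho,s)\,ds\le C\int_0^{2\rho}z(s,t)s^{n-1}ds.\tag{3.3}$$

With Lemma 3.2 this proves (i).

Now assume in addition $\rho^{a+2}\le t$. We claim that the left side of (3.3) is at least $c\rho^{a+2}$. If $\rho\le4\ell$, the first term is this large, because $\varepsilon\le\rho^2$. If $\rho>4\ell$, then $t>2\varepsilon$, so $t-\varepsilon\ge\rho^{a+2}/2$. Lemma 3.3 with $d=\rho/2$ gives $M(\rho,s)\ge\mu_0/2$ for $s-\varepsilon\le c\rho^{a+2}$, and the claim follows again.

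Take $\rho=\Lambda_0r$. By Lemma 3.2, $\int_0^rzs^{n-1}ds\le Cr^{a+2}$. For large $\Lambda_0$ we conclude that $\int_r^{2\rho}zs^{n-1}ds\ge c\rho^{a+2}$, which implies (ii). ∎

## 4 Bounds at the origin for positive times

Our goal in both scenarios is a bound $\bar u\le Cr^{\lambda-2}$ with some $\lambda>0$. We will use the equation

$$\bar z_t=\bar z_{rr}+\frac{n+1}r\bar z_r+\bar u+\bar f,\tag{4.1}$$

which follows from (2.2) by averaging.

### 4.1 The case of an atom

We first describe the solution on the parabola $r=\sqrt t$.

**Lemma 4.1.** *Assume (S1). There is $c_0>0$ with the following property. For each $\eta>0$ there is $T\in(0,T_0]$ such that*

$$M(\sqrt t,t)\le\eta\quad\text{and}\quad(z-\bar z)(\sqrt t,t)\le-c_0t^{-a/2}$$

*whenever $\varepsilon\le t<\min\{T,T_\varepsilon\}$.*

*Proof.* Consider any sequences $\varepsilon_j\le t_j<T_{\varepsilon_j}$ with $t_j\to0$, and rescale the corresponding solutions by

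$$Z_j(r,s)=t_j^{a/2}z(\sqrt{t_j}\,r,t_js),\qquad M_j(r,s)=M(\sqrt{t_j}\,r,t_js).$$

It suffices to show that $M_j(1,1)\to0$ and $\limsup_j(Z_j-\bar Z_j)(1,1)\le-2c_0$, with $c_0$ independent of the sequences.

Lemma 3.2 gives $Z_j\le C_1r^{-a}$. The criterion (3.2) is invariant under this scaling if $b$ is replaced by $t_j^{a/2}b$. It therefore applies to $Z_j+M_j/b$, with $f$ replaced by a function $f_j$ satisfying $|f_j|<C_2t_jr^{-a}$. Likewise, $\partial_sZ_j-\Delta Z_j\ge f_j$. Fix $R_j\to\infty$ with $R_j^{a+2}t_j^{a/2}\to0$.

*Step 1: a starting time with little mass and a monotone signal.* If $t_j\ge4\varepsilon_j$, Lemma 3.5(i) provides $s_j\in[\frac14,\frac12]$ with $M_j(R_j,s_j)\le CR_j^{a+2}t_j^{a/2}$. Otherwise put $s_j=\varepsilon_j/t_j\in(\frac14,1]$. Then $R_j\sqrt{t_j}<\ell$ for large $j$, so $M_j(R_j,s_j)=0$. In both cases $M_j(R_j,s_j)\to0$.

Define

$$F_j(r)=\max_{[r,R_j]}Z_j(\cdot,s_j)\quad(r\le R_j),\qquad F_j(r)=\min\{F_j(R_j),C_1r^{-a}\}\quad(r>R_j).$$

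This function is continuous, nonincreasing and at most $C_1r^{-a}$. By Lemma 3.4 and the inequality $1+\log x\le Cx^a$ for $x\ge1$, there are positive $\eta_j\to0$ with

$$F_j-\eta_jr^{-a}\le Z_j(\cdot,s_j)\le F_j\quad\text{on }(0,R_j].$$

By Lemma 3.5(ii),

$$F_j(r)\ge c_1r^{-a}\quad\text{for each fixed }r\ge1\text{ and all large }j.\tag{4.2}$$

*Step 2: comparison with the heat flow.* Let $G_s$ be the heat kernel of $\mathbb R^n$ and $P_j(\cdot,s)=G_{s-s_j}*F_j$. This function is radially nonincreasing, and $P_j\le C_1r^{-a}$ because $r^{-a}$ is superharmonic. The ordinary comparison principle gives

$$Z_j\ge P_j-\big(\eta_j+C_2t_j(s-s_j)\big)r^{-a}-C_1R_j^{-a}\quad\text{on }(0,R_j]\times[s_j,1].\tag{4.3}$$

For an upper bound, fix $b>0$ and $\varrho>1$, and put

$$\mu_j(\varrho)=\max_{s\in[s_j,1]}M_j(\varrho,s),\qquad A_j=C_1\varrho^{-a}+\frac{\mu_j(\varrho)}b.$$

The function

$$B=G_{s-s_j}*\max\{F_j,A_j\}+\frac{M_j(R_j,s_j)}b+by+C_2t_j(s-s_j)r^{-a}$$

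satisfies (3.2). It dominates $Z_j+M_j/b$ at $s=s_j$, at $r=\varrho$ and near $r=0$. Hence, for fixed $r<\varrho$ and uniformly in $s\in[s_j,1]$,

$$Z_j-P_j+\frac{M_j}b\le G_{s-s_j}*(A_j-F_j)_++by(r)+o(1)\quad\text{as }j\to\infty.\tag{4.4}$$

*Step 3: no mass returns.* The quantity $\limsup_j\mu_j(r)$ is nondecreasing in $r$. Let $\mu_*\le\mu$ be its limit as $r\to\infty$. Fix $r\ge1$ and $\kappa>0$, and take $b=\kappa r^a$. With $e(r)=\sup_{0<\sigma\le1}\int_{|x|>r}G_\sigma$, we have

$$\big(G_{s-s_j}*(A_j-F_j)_+\big)(r)\le\big(A_j-F_j(2r)\big)_++A_je(r).$$

Insert this and (4.2), (4.3) into (4.4), and multiply by $b$. Letting first $j\to\infty$ and then $\varrho\to\infty$, we obtain

$$\limsup_j\mu_j(r)\le(\mu_*-2^{-a}c_1\kappa)_++\mu_*e(r)+\frac{\kappa^2}{n-2}.$$

As $r\to\infty$, this becomes

$$\mu_*\le(\mu_*-2^{-a}c_1\kappa)_++\frac{\kappa^2}{n-2}\quad\text{for all }\kappa>0.$$

For small $\kappa$ this is impossible unless $\mu_*=0$. In particular $M_j(1,1)\to0$.

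*Step 4: the slope.* Since $\mu_*=0$, (4.4) gives $\limsup_j(Z_j-P_j)(1,1)\le C_1\varrho^{-a}+by(1)$ for all $\varrho$ and $b$. This limit is therefore nonpositive. Averaging (4.3) gives $\bar Z_j(1,1)\ge\bar P_j(1,1)-o(1)$.

It remains to bound $\mathcal G[P_j(\cdot,1)]$ from below, where $\mathcal G[\varphi]=\bar\varphi(1)-\varphi(1)$. This linear functional is nonnegative on nonincreasing functions and positive on strictly decreasing ones.

If $t_j\ge4\varepsilon_j$, write $F_j=\int_0^\infty\mathbf 1_{B_\varrho}\,d\nu_j(\varrho)$ with $\nu_j=-dF_j\ge0$. Fix $\varrho_1>1$ with $C_1\varrho_1^{-a}\le c_1/2$. Then $\nu_j([1,\varrho_1])\ge c_1/2$ by (4.2). The function $\mathcal G[G_\sigma*\mathbf 1_{B_\varrho}]$ is continuous and positive for $(\sigma,\varrho)\in[\frac12,\frac34]\times[1,\varrho_1]$. This gives the required lower bound.

If $t_j<4\varepsilon_j$, the choice of the data gives $F_j=(r^2+s_j)^{-a/2}+o(1)$ uniformly on $\mathbb R^n$. Since $\mathcal G[G_{1-s}*(r^2+s)^{-a/2}]$ is continuous and positive for $s\in[\frac14,1]$, the lower bound holds here too. ∎

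These boundary values allow us to control the region inside the parabola.

**Lemma 4.2.** *Assume (S1). There are $T\in(0,T_0]$ and $\Lambda>0$ such that, with $\theta(t)=\Lambda t^{1+a/2}$,*

$$\bar u\le\frac{2+n\bar z}{\theta(t)}\quad\text{for }r\le\sqrt t\text{ and }\varepsilon\le t<\min\{T,T_\varepsilon\}.$$

*Proof.* Let $J=r^n(z-\bar z)=\int_0^rs^nz_s\,ds$. Since $f+\delta z$ is constant, (2.2) gives

$$J_t=J_{rr}-\frac{n+1}rJ_r+rM_r-nM-\delta J.$$

Thus $N=J+\theta M$ satisfies

$$N_t=N_{rr}-\frac{n+1}rN_r+M_r\Big(r+\theta z_r+\frac{2\theta}r\Big)-(n-\theta')M-\delta J.\tag{4.5}$$

We claim that for $r\le\sqrt t$,

$$N\le B:=\frac2nr^n-\frac{r^{n+2}}{(n+2)\theta}.\tag{4.6}$$

Take $\Lambda\ge\max\{2/c_0,\,2^{1+a/2}/a\}$, and apply Lemma 4.1 with $\eta=c_0/(2\Lambda)$. Decrease $T$ so that $T<R^2$, $\delta T<1$ and $\theta'+\delta\theta\le n$ on $(0,T)$.

On $r=\sqrt t$ we have $N\le-\frac{c_0}2t^{1+a/2}\le B$. At $t=\varepsilon$ and for $r\le\sqrt\varepsilon$, we have $M=0$ and $z_r=h_\varepsilon'\le-r/\theta(\varepsilon)$, so again $N\le B$. At $r=0$ both sides vanish.

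Suppose that $N-B$ has a positive maximum. There $r^nz_r+\theta M_r=B_r=2r^{n-1}-r^{n+1}/\theta$, and therefore

$$M_r\Big(r+\theta z_r+\frac{2\theta}r\Big)=M_r\Big(\frac{4\theta}r-\frac{\theta^2M_r}{r^n}\Big)\le4r^{n-2}.$$

Moreover, $B_{rr}-\frac{n+1}rB_r=-4r^{n-2}$ and $-J\le\theta M-B$. So (4.5) yields

$$N_t\le-\delta B\le\frac{\delta r^{n+2}}{(n+2)\theta}<\frac{\theta'}\theta\,\frac{r^{n+2}}{(n+2)\theta}=B_t,$$

a contradiction. This proves (4.6). The assertion follows because $J\ge-r^n\bar z$ and $M=r^n\bar u/n$. ∎

**Corollary 4.3.** *Assume (S1), and let $T$ be as in Lemma 4.2. If $\varepsilon\le t_1<t_2$, then $\bar u\le C(t_1,t_2)$ for $t_2\le t<\min\{T,T_\varepsilon\}$.*

*Proof.* For $r\ge\sqrt t$ we have $\bar u\le n\mu t^{-n/2}$. Together with Lemmas 2.1 and 4.2, this gives $\bar u+\bar f\le C(t_1)\bar z$ for $t\ge t_1$ and all $r$.

By (4.1), $e^{-C(t_1)t}\bar z$ is a subsolution of the heat equation in the ball of radius $R$ in $\mathbb R^{n+2}$. It is at most $Cr^{-a}$ by Lemma 3.2. Comparison with the heat flow of $C(1+|x|^{-a})$ in $\mathbb R^{n+2}$ gives $\bar z\le C(t_1)\big(1+(t-t_1)^{-a/2}\big)$. ∎

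### 4.2 The three-dimensional case

Now assume (S2). We use the scale-invariant quantities

$$m=r^2\bar u,\qquad H=r\bar z_r=3(z-\bar z),\qquad Y=r^2u,\qquad Q=rz_r,$$

and write $D=r\partial_r$ and $\mathcal L=D^2+D-6$. Then $Dm=3Y-m$ and $DH=3(Q-H)$. From (2.2) we obtain

$$r^2m_t=\mathcal Lm+3YQ-6Y+6m,\qquad r^2H_t=\mathcal LH+3Y-3m+E,$$

where $E=3r^2(f-\bar f)$. By Lemma 3.2, $|E|\le Cr^{3/2}$. Fix $r_0\in(0,R)$ with $|E|<12$ for $r\le r_0$.

For a constant $k\ne0$, put $\Phi=H+m/k$ and $p=Y/k$. The analogue of (3.1) is

$$
\begin{aligned}
r^2\Phi_t&=(D^2+D)\Phi+3\big[p(Q+k-2)-m-2H\big]+E,\\
Q&=\frac{D\Phi}3+H+\frac m{3k}-p.
\end{aligned}\tag{4.7}
$$

We use it first with negative and then with positive $k$.

**Lemma 4.4.** *There is $C_0>0$ such that for $0<r\le r_0$,*

$$H\le\frac45\sqrt m+2+h,\qquad\text{where }h=\frac{C_0r^2}{r^2+t}.$$

*Proof.* For large $C_0$ the inequality holds at $t=0$, where $z$ is bounded, and at $r=r_0$. It holds near $r=0$ because $H$ vanishes there. A direct calculation gives $Dh\ge0$ and

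$$r^2h_t-\mathcal Lh=C_0r^4\Big(\frac{13}{(r^2+t)^2}-\frac{8r^2}{(r^2+t)^3}\Big)\ge0.$$

Suppose that $H-\frac45\sqrt m-2-h$ has a positive maximum. Fix $k=-\frac52\sqrt m<0$, evaluated at that point. The inequality $\frac45\sqrt m\le\frac m{|k|}+\frac4{25}|k|$ holds everywhere, with equality at the point. So $\Phi-h$ also has a maximum there, and $D\Phi=Dh\ge0$. By (4.7),

$$p(Q+k-2)\le|p|\Big(|k|+2-H+\frac m{3|k|}-|p|\Big)\le|p|\Big(\frac{11}6\sqrt m-|p|\Big)\le m.$$

Hence $r^2h_t\le(D^2+D)h-6H+E\le\mathcal Lh-12+E<\mathcal Lh$, a contradiction. ∎

**Lemma 4.5.** *Let $\lambda=10^{-3}$. There is $\Lambda>0$ such that, with $\Gamma=\Lambda r^\lambda/t$ and $k=2+\Gamma/4$,*

$$H+\frac mk<\Gamma\quad\text{for }0<r\le r_0\text{ and }0<t<T_\varepsilon.$$

*Proof.* Take $\Lambda$ so large that the inequality holds at $r=r_0$ and that $h\le\Gamma/200$. On compact time intervals, $|H|+m\le C_\varepsilon r$. So the inequality also holds for small $r$ and for small $t$.

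Suppose that equality occurs for a first time at some point. There, put $g=m/k=\Gamma-H\ge0$ and $\vartheta=\Gamma/(4k)\in(0,1)$.

We first claim that

$$g\ge\tfrac23\Gamma-3.\tag{4.8}$$

Otherwise $H>\frac\Gamma3+3$ and $m<(2+\frac\Gamma4)(\frac23\Gamma-3)\le\frac{\Gamma^2}6+\frac{7\Gamma}{12}$. The latter implies $\frac45\sqrt m<\frac{197}{600}\Gamma+1$. Lemma 4.4 then gives $H<\frac\Gamma3+3$, a contradiction.

Define $\Phi$ and $p$ using the value of $k$ at the contact point. The variable coefficient satisfies

$$D\frac1k=-\frac{\lambda\vartheta}k,\qquad D^2\frac1k=-\frac{\lambda^2\vartheta(1-2\vartheta)}k,\qquad\partial_t\frac1k=\frac\vartheta{tk}.$$

Using $Dm=3Y-m$, the contact conditions become

$$
\begin{aligned}
D\Phi&=\lambda(\Gamma+\vartheta g),\qquad\Phi_t\ge-\frac{\Gamma+g}t,\\
D^2\Phi&\le\lambda^2\Gamma+2\lambda\vartheta(3p-g)+\lambda^2\vartheta(1-2\vartheta)g.
\end{aligned}
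$$

In particular $(D^2+D)\Phi\le2\lambda\Gamma+6\lambda\vartheta p$. Also $m+2H=2\Gamma+\Gamma g/4$. With $X=\frac54\Gamma-\frac23g$, the second line of (4.7) and $2\vartheta\le\Gamma/4$ give

$$Q+k-2+2\lambda\vartheta\le X+\lambda(\Gamma+g)-p.$$

Maximizing over $p\ge0$ in the first line of (4.7), we obtain

$$0\le\frac34\Big[\big(X+\lambda(\Gamma+g)\big)_+^2-\Gamma g-8\Gamma\Big]+2\lambda\Gamma+\frac{r^2}t(\Gamma+g)+E.\tag{4.9}$$

The expression $X_+^2-\Gamma g-8\Gamma$ decreases in $g$. By (4.8), $g\ge\frac23\Gamma-d$ with $d=\min\{3,\frac23\Gamma\}$. Therefore

$$X_+^2-\Gamma g-8\Gamma\le\Big(\frac{29}{36}\Gamma+\frac23d\Big)^2-\frac23\Gamma^2+d\Gamma-8\Gamma\le-\frac{23}{1296}\Gamma^2-\frac89\Gamma,$$

where we used $d^2\le\frac23d\Gamma$ and $d\le3$.

If $g\le3\Gamma$, the square in (4.9) is at most $X_+^2+12\lambda\Gamma^2$, and $12\lambda<\frac{23}{1296}$. If $g\ge3\Gamma$, that square vanishes. In both cases the first two terms in (4.9) add up to at most $-c(\Gamma^2+\Gamma g+\Gamma)$, with an absolute constant $c>0$. Finally, $r^2/t+|E|\le C\Gamma/\Lambda$. So (4.9) is false if $\Lambda$ is large. ∎

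Lemma 4.5 bounds $\bar u$ by the slope of $\bar z$, with a coefficient close to $2$ near the origin. This suffices to close the estimate.

**Corollary 4.6.** *Assume (S2). There is $\lambda'\in(0,1)$ such that for each $t_2>0$ we have $\bar u\le C(t_2)r^{\lambda'-2}$ for $t_2\le t<T_\varepsilon$.*

*Proof.* Let $t_1=t_2/3$. Choose $r_1\le r_0$ so that $\Gamma\le1$ for $r\le r_1$ and $t\ge t_1$. In this region Lemma 4.5 gives

$$0\le\bar u\le\frac94\,\frac{(\bar z_r)_-}r+Cr^{\lambda-2}.\tag{4.10}$$

Hence (4.1) can be written as

$$\mathcal P\bar z:=\bar z_t-\bar z_{rr}-\frac{\kappa(r,t)}r\bar z_r=g,\qquad\frac74\le\kappa\le4,\qquad|g|\le Cr^{\lambda-2}.$$

Since $\mathcal Pr^\lambda\le-\frac34\lambda r^{\lambda-2}$, there is $C_1$ such that $\pm\bar z+C_1r^\lambda$ are strict subsolutions. In the comparisons below, the cusp of $r^\lambda$ rules out an extremum at $r=0$.

The function $V=\big(r^2+\frac{t-t_1}2\big)^{-1/4}$ satisfies $\mathcal PV\ge0$, and $\bar z\le Cr^{-1/2}$. Comparison with $C(V+1)$ shows that $\bar z\le C$ for $t\ge2t_1$.

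Fix $t_*\ge t_2$. For $\rho\le\min\{r_1,\sqrt{t_1}\}$, let $O(\rho)$ be the oscillation of $\bar z$ on $\mathcal C_\rho=[0,\rho]\times[t_*-\rho^2,t_*]$. One of the functions $\sup_{\mathcal C_\rho}\bar z-\bar z$ and $\bar z-\inf_{\mathcal C_\rho}\bar z$ is at least $O(\rho)/2$ at $(\frac\rho2,t_*-\frac34\rho^2)$. Call it $\varphi$.

For $r\in(\frac\rho4,\rho)$, the operator $\mathcal P$ is a one-dimensional heat operator with drift of size $C/\rho$. The parabolic Harnack inequality [8] gives

$$\varphi\ge O':=cO(\rho)-C\rho^\lambda\quad\text{on }\{\tfrac\rho2\}\times[t_*-\tfrac{\rho^2}2,t_*].$$

If $O'>0$, compare $\varphi+C_1(\rho^\lambda-r^\lambda)$ on $[0,\frac\rho2]\times[t_*-\frac{\rho^2}2,t_*]$ with the subsolution

$$\frac{2O'}{5\rho^2}\Big(r^2+5\big(t-t_*+\tfrac{\rho^2}2\big)-\tfrac{\rho^2}4\Big).$$

This yields $\varphi\ge\frac25O'-C_1\rho^\lambda$ on $\mathcal C_{\rho/2}$. In either case $O(\rho/2)\le(1-c)O(\rho)+C\rho^\lambda$, with an absolute $c>0$. Iteration gives $O(\rho)\le C\rho^{\lambda'}$ for some $\lambda'\in(0,\lambda)$.

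Interior $W^{2,1}_p$ estimates [9], applied on cylinders of size comparable to $r$, now give $|\bar z_r|\le Cr^{\lambda'-1}$ for small $r$. Insert this into (4.10). For all other $r$, use $M\le\mu$. ∎

## 5 Uniform regularity and construction of the solution

Let $T_*$ be the time $T$ from Lemma 4.2 in (S1), and let $T_*=T_0$ in (S2).

**Lemma 5.1.** *For small $\varepsilon$ we have $T_{\max,\varepsilon}\ge T_*$. If $t_\varepsilon\le t_1<t_2$ and $t_1>0$, then*

$$\|u\|_\infty+\|v\|_{W^{1,\infty}}+\|w\|_{W^{1,\infty}}\le C(t_1,t_2)\quad\text{for }t_2\le t<T_*.$$

*Proof.* We work below $\min\{T_*,T_{\max,\varepsilon}\}$. In each step we move the starting time slightly forward within $(t_1,t_2)$.

By Corollaries 4.3 and 4.6, the field $X=\frac xn(\bar u-\bar u(R))$ is bounded in $L^{p_1}(\Omega)$ for some $p_1>n$. It satisfies $\nabla\cdot X=u-\bar u(R)$ and $X\cdot\nu=0$. So (2.1) gives $\|e^{\tau\Delta}u\|_{p_1}\le C\tau^{-1/2}$.

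Fix $p\in(n,p_1)$. Interpolating with the $L^1$ bound and applying (2.1) again, we get

$$\|e^{\tau\Delta}u\|_{W^{1,p}}\le C\tau^{-\frac{1+\vartheta}2}\quad\text{for some }\vartheta<1.$$

Since $v$ and $w$ are bounded in $L^1(\Omega)$, Duhamel's formula bounds them in $W^{1,p}(\Omega)$.

Testing the first equation with $u^{q-1}$, $q\ge2$, gives

$$\frac d{dt}\int_\Omega u^q+c\int_\Omega|\nabla u^{q/2}|^2\le C\|\nabla z\|_p^2\,\|u^{q/2}\|_{2p/(p-2)}^2.$$

Because $p>n$, the Gagliardo–Nirenberg inequality and mass conservation turn this into

$$\frac d{dt}\int_\Omega u^q\le C-c\Big(\int_\Omega u^q\Big)^{1+\frac2{n(q-1)}}.$$

Thus $u$ is bounded in every $L^q(\Omega)$, $q<\infty$, and $u\nabla z$ is bounded in $L^{p'}(\Omega)$ for $n<p'<p$. Duhamel's formula and (2.1) now bound $u$ in $L^\infty(\Omega)$, and then $v$ and $w$ in $W^{1,\infty}(\Omega)$.

For fixed $\varepsilon$, choosing $t_1<t_2<T_{\max,\varepsilon}$ excludes blow-up before $T_*$. ∎

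We now restore the index $\varepsilon$.

**Lemma 5.2.** *Along a sequence $\varepsilon\searrow0$, the solutions $(u_\varepsilon,v_\varepsilon,w_\varepsilon)$ converge in $C^{2,1}_{\rm loc}(\overline\Omega\times(0,T_*))$ to a nonnegative radial classical solution $(u,v,w)$ of (1.1). In (S2) it extends to a classical solution on $(0,\infty)$.*

*Proof.* Given Lemma 5.1, the linear bootstrap of [5, Section 4] applies in any dimension. Bounded fluxes and sources give Hölder bounds [12]. Schauder theory [9] then gives $C^{2+\theta,1+\theta/2}$ bounds for $v_\varepsilon$ and $w_\varepsilon$. The gradient estimates of [11] and Schauder theory give the same for $u_\varepsilon$. These bounds are uniform on compact time intervals in $(0,T_*)$, so the Arzelà–Ascoli theorem yields the limit.

In (S2), our a priori estimates apply to any solution with nonnegative radial data in $W^{1,\infty}(\Omega)$ and nonzero mass. Since $T_0$ depends only on the parameters, we may restart at the times $T_0/2,\ T_0,\ 3T_0/2,\dots$ and obtain a global solution. ∎

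## 6 The initial trace

It remains to connect the limit to the data. For $u$ this follows from Lemma 3.3.

**Lemma 6.1.** *The function $u$ from Lemma 5.2 satisfies (1.2).*

*Proof.* Let $\rho\in(0,R)$ and let $d>0$ be small. Letting $\varepsilon\searrow0$ in Lemma 3.3 and using the vague convergence of $u_{0\varepsilon}$, we obtain

$$M_0(\rho-2d)-C\sqrt{\frac t{\rho^ad^2}}\le M(\rho,t)\le M_0(\rho+2d)+C\sqrt{\frac t{\rho^ad^2}}.$$

Hence $M(\rho,t)\to M_0(\rho)$ as $t\searrow0$ at every continuity point $\rho\in(0,R)$ of $M_0$. Also $M(R,t)=M_0(R)$. For radial measures, this convergence of distribution functions is equivalent to (1.2). ∎

**Lemma 6.2.** *For $p\in[1,\frac n{n-1})$, both $v(\cdot,t)-e^{t(\Delta-\beta)}v_0$ and $w(\cdot,t)-e^{t(\Delta-\delta)}w_0$ tend to zero in $W^{1,p}(\Omega)$ as $t\searrow0$.*

*Proof.* By Duhamel's formula, (2.1) and mass conservation,

$$\big\|v_\varepsilon(\cdot,t)-e^{(t-t_\varepsilon)(\Delta-\beta)}v_{0\varepsilon}\big\|_{W^{1,p}}\le Ct^{\frac12-\frac n2(1-\frac1p)},$$

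and the exponent is positive. Since $v_{0\varepsilon}\to v_0$ in $L^1(\Omega)$, we may let $\varepsilon\searrow0$. The same argument applies to $w$, because $\tilde w_{0\varepsilon}+h_\varepsilon/\xi\to w_0$ in $L^1(\Omega)$. ∎

*Proof of Theorem 1.1.* Lemma 5.2 provides the classical solution, with $T=T_*$ in (S1) and $T=\infty$ in (S2). Lemma 6.1 gives (1.2). The assertions on $v$ and $w$ follow from Lemma 6.2 and the strong continuity of the Neumann heat semigroup on $L^1(\Omega)$ and on $W^{1,p}(\Omega)$. ∎
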